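\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathsf{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Env}{\mathcal{U}}
\newcommand{\e}{\epsilon}
\newcommand{\oc}{{!}}
\newcommand{\ul}{\underline}

\title{Covariant Formulas, Tangent Categories,\\ and the Coalgebras of Differential Categories}
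\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the coKleisli category of a differential category one calculates in coordinates. Its coEilenberg-Moore category is a tangent category, where coordinates are no longer available. How much of the calculus survives? Exactly the part that is invariant under changes of coordinates. Fix any signature of maps, vector fields, tensors, sprays and connections, linear or not. We prove that every coordinate-independent integer formula in the structure maps and their derivatives defines an operation on the coalgebras of every differential category with negatives, under the usual limit assumptions. In particular it makes sense on every affine scheme, however singular. Conversely, every natural operation on coalgebras is given by such a formula. We then prove that Rosick\'y's axioms already suffice for differential operators: a formula whose arguments are points is coordinate-independent if and only if it is a term in the language of tangent categories with negatives. In this last result, neither the negatives nor the condition on the arguments can be dropped.
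\end{abstract}

\section{Introduction}

A differential category \cite{BCS06} provides two settings for calculus. The first is its coKleisli category, a Cartesian differential category \cite{BCS09}, where maps can be added and differentiated just as in coordinates. The second is its coEilenberg-Moore category, which Cockett, Lemay and Lucyshyn-Wright \cite{CLL} proved to be a tangent category under mild limit assumptions. Their basic example is the category of affine schemes. They ended by asking how the devices of differential geometry appear among these coalgebras. Behind this is a question about tangent categories \cite{Ros,CC14} themselves: do their few axioms suffice to express the constructions of differential geometry? This paper answers both questions for constructions that are given by formulas.

So far, constructions have been carried into tangent categories one at a time. Examples are the Lie bracket \cite{Ros,CC15}, connections and their curvature \cite{CC17,CL26}, and the Cartan calculus \cite{AB26}. Each case calls for a new coordinate-free expression. In classical geometry one proceeds differently: one writes a formula in a chart and checks that it transforms correctly. We show that this check is enough.

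To be precise, let $\Sigma$ be a signature of geometric structure. It may have several sorts, and may contain maps of any arity, vector fields, nonlinear tensors, sprays, connections and Lagrangians. A \emph{formula} is built from variables, the coordinate expressions of these structures, their derivatives of all orders, and integer linear combinations. It is \emph{covariant} if it is invariant under changes of coordinates on Euclidean spaces of all dimensions. Our results are the following.
\begin{enumerate}
\item Every covariant formula defines an operation on the coalgebras of every differential category with negatives, finite biproducts and coreflexive equalizers of coalgebras. Every identity between covariant formulas holds there. Conversely, every natural operation on coalgebras comes from a unique covariant formula (Theorem \ref{thmA}).
\item A formula whose arguments are points is covariant if and only if it is a term in the language of Cartesian tangent categories with negatives (Theorem \ref{thmB}). This is the case of differential operators, which take fields to fields. No scalars, connections or divisions are assumed.
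\item The second result fails without negatives, and it fails for formulas whose argument is a tangent vector (Proposition \ref{sharp}).
\end{enumerate}
This makes exact the relationship between differential programming and differential geometry suggested in \cite{CLL}. The calculus of coalgebras is the coordinate-independent fragment of the calculus of the coKleisli category.

The closest earlier work is of two kinds. On the categorical side, Leung \cite{Leung} determined the free tangent category on one object, which is the case of an empty signature. Garner \cite{Garner} used this to enrich tangent categories in Weil spaces, and we use his point of view throughout. We also rely on the differential modality $Q$ of Garner and Lemay \cite{GL}. On the geometric side lies the theory of natural operators \cite{KMS,KT}. Markl \cite{Markl} proved that, in large dimension, the multilinear natural operators on vector fields are generated by the Lie bracket, and those on vector fields and a linear connection by brackets, covariant derivatives and traces. Bruned and Dotsenko \cite{BD} proved a related theorem for the Christoffel trees of singular stochastic PDEs. The algebraic ancestor of these results is Friedrichs' criterion for Lie polynomials \cite{Reut}. Each concerns one particular signature. Theorem \ref{thmB} treats all signatures at once, allows nonlinear structure, works over $\Z$, and produces terms valid in every tangent category with negatives. Unlike \cite{Markl}, we do not treat traces, which have no meaning in a general tangent category. We also make no claim that identities between terms are derivable from the tangent category axioms.

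The proofs have three steps. A shear of coordinates shows that covariant formulas commute with all homomorphisms. An amalgamation argument then shows that they restrict to singular subspaces, and a form of Sweedler's measuring coalgebras \cite{Sweedler} carries them into any differential category. Finally we construct a generic model out of formal groups, and realize each of its elements by a term.

\medskip\noindent\textbf{Conventions:} Composition is written $g\circ f$, with $f$ applied first. Categories are locally small. A \emph{point} of an object is a map from the terminal object. A subgroup of a torsion-free abelian group is \emph{pure} if the quotient is torsion-free. We use freely that subgroups of free abelian groups are free and that divisible groups are injective.

\section{Tangent Categories and Weil Spaces}

In this section we recall the description of tangent categories by Weil algebras and record two lemmas. The axioms can be found in \cite{CC14}, and the definition of a differential object in \cite{CC18}. A tangent category \textbf{has negatives} if its tangent bundles are bundles of abelian groups, as in \cite{Ros}. It is \textbf{Cartesian} if it has finite products and $\T$ preserves them.

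Let $\D_k=\N[\alpha_1,\dots,\alpha_k]/(\alpha_i\alpha_j)_{i\le j}$. Let $\mathcal W$ be the category of finite tensor products of these rigs and rig homomorphisms. We write $W_n=\D_1^{\otimes n}$, with generators $\e_1,\dots,\e_n$. Each $W\in\mathcal W$ has a basis of monomials, and $\mathfrak m_W$ denotes the span of those other than $1$. Because the coefficients are natural numbers, a morphism $\rho$ sends a monomial $\mu\neq1$ to a sum of monomials, possibly repeated, any two of which have product zero. We write $\nu\in\rho(\mu)$ for these summands.

By Leung's theorem \cite{Leung} (see \cite[Section 2]{Garner}), a tangent structure on $\X$ amounts to a strong monoidal functor $W\mapsto\T^W$ from $\mathcal W$ to the endofunctors of $\X$ that preserves the tangent limits pointwise. Here $\T^{\D_k}=\T_k$ and $\T^{W_n}=\T^n$.

\begin{definition}
A \textbf{Weil space} is a functor $X:\mathcal W\to\mathsf{Set}$ such that, for every $W$:
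\begin{itemize}
\item $X(W\otimes\D_k)$ is the $k$-th fibre power of $X(W\otimes\D_1)$ over $X(W)$;
\item the map $\alpha_1\mapsto\e_1$, $\alpha_2\mapsto\e_1\e_2$ identifies $X(W\otimes\D_2)$ with the set of elements of $X(W\otimes W_2)$ whose restriction to $\e_1=0$ is independent of $\e_2$.
\end{itemize}
An element of $X(W\otimes W_n)$ is an \textbf{$n$-cube}, and its $i$-th \textbf{face} is its restriction to $\e_i=0$. A $1$-cube is a \textbf{vector}, and its face is its \textbf{base}. Vectors with a given base form a commutative monoid, and $X$ \textbf{has negatives} if these monoids are groups.
\end{definition}

Weil spaces form a Cartesian tangent category with $\T^UX=X(-\otimes U)$ \cite{Garner}, and so do those with negatives.

\begin{example}\leavevmode
\begin{enumerate}
\item For objects $Y$ and $M$ of a tangent category, $W\mapsto\X(Y,\T^WM)$ is a Weil space.
\item An abelian group $V$ gives the \textbf{linear} Weil space $\ul V(W)=V\otimes W$. It is the disjoint union of the discs $v+\widehat V$ for $v\in V$, where $\widehat V(W)=V\otimes\mathfrak m_W$. The \textbf{top coefficient} of an $n$-cube in $\ul V$ is its coefficient of $\e_1\cdots\e_n$.
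\item If $M$ is a differential object in a Cartesian tangent category with negatives, then the Weil space in (1) is linear \cite{CC14,CC18}.
\end{enumerate}
\end{example}

Put $QV=\bigoplus_{v\in V}\Sym(V)$. Define $\gamma:\ul V\to\ul{QV}$ by sending $v+\sum_{\mu\ne1}\mu v_\mu$ to the element $\prod_{\mu\neq1}(1+\mu v_\mu)$ of the summand indexed by $v$. The description of $\rho(\mu)$ above shows that $\gamma$ is natural.

\begin{lemma}\label{faa}
Composition with $\gamma$ is a bijection from additive maps $QV\to V'$ to maps of Weil spaces $\ul V\to\ul{V'}$. Likewise, maps $\widehat V\to\ul{V'}$ correspond to additive maps $\Sym(V)\to V'$.
\end{lemma}
\begin{proof}
Given $f:\ul V\to\ul{V'}$, let $f^{(n)}(v)[v_1,\dots,v_n]$ be the top coefficient of $f(v+\sum\e_iv_i)$. It is symmetric in the $v_i$, by naturality with respect to permutations. It is additive in each $v_i$, by naturality with respect to the two projections and the sum $\D_2\to\D_1$. So the $f^{(n)}$ form an additive map $QV\to V'$, and every additive map arises in this way. They determine $f$ on the cubes $v+\sum\e_iv_i$, as one sees by taking faces. Every element of $\ul V(W)$ is obtained from such a cube by substituting monomials for the $\e_i$. The argument applies to each disc separately.
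\end{proof}

\begin{lemma}\label{vert}
A Weil space with negatives has the following operations. They are natural in $W$ and commute with maps of Weil spaces.
\begin{enumerate}
\item Let $q\in X(W\otimes W_k\otimes\D_1)$ be a vector whose base lies in $X(W)$, and call the generators of $W_k$ $\theta_1,\dots,\theta_k$. Then there is a vector $\mathrm{top}(q)\in X(W\otimes\D_1)$ with the same base. In a linear space it sends $x+\e\sum_I\theta_Iv_I$ to $x+\e v_{\{1,\dots,k\}}$.
\item Let $q,q'\in X(W\otimes W_m)$, with $m\ge1$, have the same faces. Then there is a vector $q\ominus q'\in X(W\otimes\D_1)$ based at their common corner. In a linear space its $\e$-coefficient is the difference of their top coefficients.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $k=1$, the second axiom shows that $q$ comes from a unique element of $X(W\otimes\D_2)$ by $\alpha_1\mapsto\e$, $\alpha_2\mapsto\e\theta_1$. Restrict this element to the axis $\alpha_2$. For larger $k$, remove one $\theta_i$ at a time.

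(2) For $m=1$, subtract. For $m>1$, subtract in the direction $\e_m$. The face $\e_{m-1}=0$ of the result is independent of $\e_m$, so (1) applies with $\e=\e_{m-1}$ and $\theta_1=\e_m$. This gives an $(m-1)$-cube $r$. By naturality, $r$ has the same faces as the zero vector $r_0$ over its base. Put $q\ominus q'=r\ominus r_0$.
\end{proof}

\section{Signatures and Covariant Formulas}

In this section we define the geometric structures and the formulas with which the paper is concerned.

\begin{definition}
A \textbf{signature} $\Sigma$ has a set of sorts, each declared \textbf{geometric} or \textbf{linear}. A \textbf{type} is a formal product $\T^{U_1}M_1\times\dots\times\T^{U_q}M_q$, with sorts $M_i$ and $U_i\in\mathcal W$. The signature also has a set of symbols, of two kinds:
\begin{itemize}
\item \textbf{function symbols} $f:P\to M$, for any type $P$ and sort $M$;
\item \textbf{field symbols} $s:\T^UM\times P\to\T^mM$, for a geometric sort $M$, a type $P$ and $m\geq1$. Each comes with a rig map $\rho:U\to W_m/(\e_1\cdots\e_m)$, its \textbf{boundary}.
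\end{itemize}
A \textbf{model} $N$ in a Cartesian tangent category assigns an object $N_M$ to each geometric sort, a differential object $N_M$ to each linear sort, and a map to each symbol. The $i$-th face of a field symbol must be the first projection followed by the map induced by $\rho_i:U\to W_m/(\e_i)$. A \textbf{homomorphism} is a family of maps that commutes with the symbols and is linear on the linear sorts.
\end{definition}

We write $A(N)$ for the value of a type $A$, and $\dom_f$ for the domain of a symbol $f$. A function symbol is treated as having $m=0$ and no faces.

\begin{example}\leavevmode
\begin{enumerate}
\item With $m=1$ we obtain vector fields $M\to\T M$, vector fields with parameters, and fibrewise maps $\T_kM\to\T M$, which include tensors of type $(1,k)$.
\item With $m=2$ we obtain connections $\T_2M\to\T^2M$, with boundary $\alpha_i\mapsto\e_i$. We also obtain sprays $\T M\to\T^2M$, with boundary $\e\mapsto\e_1+\e_2$. No linearity or homogeneity is required.
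\item Function symbols include multiplications $M\times M\to M$ and maps between sorts. With a linear sort $E$ they include Lagrangians $\T M\to E$, covariant tensors $\T_kM\to E$, and operations on $E$.
\end{enumerate}
\end{example}

A \textbf{coordinate model} $V$ is a model in Weil spaces whose sorts are linear spaces $\ul{V_M}$. The boundary conditions fix every coefficient of a symbol $f$ except the top one, which we call $\hat f$. So a coordinate model consists of abelian groups $V_M$ and \emph{arbitrary} maps $\hat f:\dom_f(\ul V)\to\ul{V_M}$. It is \textbf{smooth} if the $V_M$ are finite-dimensional real vector spaces and the $\hat f^{(n)}$ are the derivatives of a smooth map. Smooth models are the models on Euclidean spaces in the tangent category of manifolds.

\begin{definition}
The \textbf{coordinates} of a type $A=\prod\T^{U_i}M_i$ are variables $x_{i,\mu}$ of sort $M_i$, one for each monomial $\mu$ of $U_i$. \textbf{Expressions} are generated from the coordinates by $0$, $+$ and $-$ within each sort, and by the operations $\hat f^{(n)}(a)[a_1,\dots,a_n]$ for $n\geq0$. Here $a,a_1,\dots,a_n$ are tuples of expressions indexed by the coordinates of $\dom_f$.

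A \textbf{formula} $t:A\to B$ is a tuple of expressions indexed by the coordinates of $B$. Two formulas are identified if they agree in all smooth models. A formula is \textbf{covariant} if it commutes with every \textbf{change of coordinates}, that is, every isomorphism of smooth models given by diffeomorphisms on the geometric sorts and identities on the linear sorts.
\end{definition}

Formulas are closed under substitution and, by the chain rule, under the functors $\T^W$. So a formula defines a map $t^V:A(\ul V)\to B(\ul V)$ in every coordinate model, and more generally it can be evaluated in any Cartesian differential category with negatives. By induction on expressions, all formulas commute with homomorphisms that are additive on every sort.

\begin{example}\label{excov}
For vector fields $X$ and $Y$, the formula
\[x\mapsto x+\e\big(\hat Y^{(1)}(x)[\hat X(x)]-\hat X^{(1)}(x)[\hat Y(x)]\big)\]
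is covariant, and neither summand of the bracket is covariant alone. A diffeomorphism $\varphi$ changes the top coefficient $w$ of $x+\e_1u+\e_2v+\e_1\e_2w$ into $\varphi'(x)w+\varphi''(x)[u,v]$. So for a spray $S$, the following formula $\T_2M\to\T^2M$ is covariant:
\[x+\alpha_1u+\alpha_2v\ \mapsto\ x+2\e_1u+\e_2v+\e_1\e_2\big(\hat S(x,u+v)-\hat S(x,u)-\hat S(x,v)\big).\]
This is an integral form of the passage from sprays to connections \cite{APS}.
\end{example}

\begin{lemma}\label{transfer}
Every coordinate model is the quotient of a coordinate model on free abelian groups by an additive homomorphism. An equation between formulas that holds in all smooth models holds in all coordinate models.
\end{lemma}
\begin{proof}
Choose free groups that map onto the $V_M$. Since $Q$ preserves free groups, each $\hat f$ lifts by Lemma \ref{faa}. This proves the first claim, and reduces the second to torsion-free models. Applying $\T^W$ to the equation, we need only check it at points.

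Evaluate both sides at a point. Let $V^0_M$ be the rational span of the values of all subexpressions of sort $M$, and choose projections $V_M\otimes\mathbb Q\to V^0_M$. Only finitely many $\hat f^{(n)}(a)$ occur. Restricted and projected, they prescribe finitely many derivatives at finitely many points of finite-dimensional spaces. By Hermite interpolation, some polynomial model on the spaces $V^0_M\otimes_{\mathbb Q}\mathbb R$ has these derivatives. Every subexpression has the same value there as in $V$.
\end{proof}

\begin{proposition}\label{shear}
A covariant formula commutes with every homomorphism of coordinate models.
\end{proposition}
\begin{proof}
Let $V$ and $V'$ be coordinate models, and let $h_M:\ul{V_M}\to\ul{V'_M}$ be arbitrary maps for the geometric sorts. Let $\varphi$ be the shear $(x,y)\mapsto(x,y-h(x))$ on the geometric sorts of $V\times V'$, and the identity on the linear sorts. Let $V''$ be the model obtained by transporting $V\times V'$ along $\varphi$. Then
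\[\varphi\circ t^{V\times V'}=t^{V''}\circ\varphi.\]
Indeed, this is an equation between formulas in the symbols of $V$, the symbols of $V'$ and the $h_M$. It holds in the smooth case by covariance, so it holds in general by Lemma \ref{transfer}.

Now let $h:V\to V'$ be a homomorphism. Then $\varphi\circ\langle1,h\rangle:V\to V''$ is an additive homomorphism, and so is the projection $V\times V'\to V'$. Thus $t$ commutes with both of these and with $\varphi^{-1}$. It therefore commutes with their composite, which is $h$.
\end{proof}

Types and covariant formulas form a Cartesian tangent category with negatives, $\Cov(\Sigma)$, which contains a model of $\Sigma$. There is also a free Cartesian tangent category with negatives containing a model, $\Free(\Sigma)$, because the axioms are essentially algebraic once the limits are chosen. Its maps between types are called \textbf{terms}. A term has a value in every model in every Cartesian tangent category with negatives, and it commutes with homomorphisms. Its value in $\Cov(\Sigma)$ is a covariant formula.

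\begin{remark}
The results below also apply to structures that are required to be multilinear, such as tensors and linear connections. For such a symbol with domain $\T_kM$, replace $\hat f(x,v_1,\dots,v_k)$ by its multilinear part $\partial_{v_1}\cdots\partial_{v_k}\hat f(x,0)$. This replacement is given by a formula, commutes with changes of coordinates, and fixes multilinear structures. So a formula that is covariant on multilinear structures agrees on them with a formula that is covariant on all models.
\end{remark}

\section{The Modality $Q$ and its Coalgebras}\label{secQ}

In this section we extend covariant formulas to singular spaces over $\Z$. Garner and Lemay \cite[Section 4]{GL} showed that $Q$ is a monoidal differential modality on $\Ab$, and that its coKleisli maps compose by Fa\`a di Bruno's formula. By Lemma \ref{faa}, its coKleisli category is therefore the category of linear Weil spaces.

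Since $Q$ preserves filtered colimits, its category of coalgebras $\Ab^Q$ is locally presentable. So by \cite{CLL} it is a representable tangent category. Products are tensor products, colimits are computed in $\Ab$, and $\T^U$ is right adjoint to $-\otimes U^*$, where $U^*=\mathrm{Hom}(U,\Z)$. We have $\T^U(QV)=Q(V\otimes U)$. In particular, every type is a limit-preserving functor of the sorts.

In a model in a category of coalgebras, we always take the linear sorts to be cofree, and homomorphisms to be cofree maps on these sorts. The coordinate models are then the models in $\Ab^Q$ whose sorts are all cofree. We call a coalgebra \textbf{$\Z$-free} if its underlying group is free, and a model $\Z$-free if all its sorts are. A \textbf{subcoalgebra} of a torsion-free coalgebra $(C,\omega)$ is a pure subgroup $C'$ with $\omega(C')\subseteq QC'$.

\begin{lemma}\label{exact}\leavevmode
\begin{enumerate}
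\item On torsion-free groups, $Q$ preserves torsion-freeness, freeness, pure inclusions, and intersections of two pure subgroups.
\item Equalizers of coreflexive pairs of maps between torsion-free coalgebras are computed in $\Ab$.
\item Types preserve torsion-freeness, $\Z$-freeness, and directed unions of torsion-free coalgebras.
\item If $C'\subseteq C$ are coalgebras such that $C$ and $C/C'$ are free groups, then $A(C')\to A(C)$ is injective with free cokernel, for every type $A$.
\item A $\Z$-free coalgebra is the directed union of its subcoalgebras of finite rank.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A pure inclusion is a directed union of split inclusions of finitely generated free groups, so $\Sym$ preserves it. The equality $\Sym E\cap\Sym E'=\Sym(E\cap E')$ holds rationally, and hence integrally by purity. Now use $QV=\Z[V]\otimes\Sym V$.

(2) The equalizer of a coreflexive pair is the intersection of the two images, which are pure. So $Q$ and $Q^2$ preserve it.

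(3) The coalgebra $C$ is a coreflexive equalizer of $QC\rightrightarrows QQC$. So $\T^UC$ is a coreflexive equalizer of $Q(C\otimes U)\rightrightarrows Q(QC\otimes U)$, and (2) applies. Products are tensor products.

(4) Let $\chi$ and $0$ be the coalgebra maps $C\to Q(C/C')$ that correspond to the quotient map and the zero map. Then $C'$ is the equalizer of the coreflexive pair $\langle1,0\rangle,\langle1,\chi\rangle:C\to C\times Q(C/C')$. By (2) and (3), $A(C')$ is the kernel of a map from $A(C)$ to a free group.

(5) Given $c\in C$, by (1) there is a least pure subgroup $F$ with $\omega(c)\in QF$, and it has finite rank. The counit shows that $c\in F$. The subgroup $F'=\omega^{-1}(QF)$ is pure. By coassociativity, $Q\omega(\omega c)$ lies in $Q(QF)\cap Q(\omega C)=Q(\omega F')$. So $\omega c\in QF'$, whence $F\subseteq F'$, and $F$ is a subcoalgebra. The pure closure of the sum of two subcoalgebras is again one.
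\end{proof}

Every $\Z$-free model $C$ has a \textbf{chart}. By this we mean an injective homomorphism $C\to QV$ into a $\Z$-free coordinate model which is the identity on the linear sorts and is split as a map of groups. To construct one, take $\omega:C_M\to QC_M$ on the geometric sorts. By Lemma \ref{exact}(4), $\dom_f(C)$ is a direct summand of $\dom_f(QV)$. So the top coefficient of $f$, which is an additive map on $\dom_f(C)$, extends.

The next proposition is the key step. It says that a covariant formula cannot lead out of a subspace that is closed under the structure, however singular that subspace is.

\begin{proposition}\label{invariance}
Let $V$ be a torsion-free coordinate model. Let $C\subseteq QV$ be a family of subcoalgebras that is closed under the symbols. On the linear sorts, suppose that $C_M=QV'_M$ for a pure subgroup $V'_M$. Then every covariant formula $t:A\to B$ maps $A(C)$ into $B(C)$.
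\end{proposition}
\begin{proof}
Put $E_M=(QV_M/C_M)\otimes\mathbb Q$ on geometric sorts, and $E_M=(V_M/V'_M)\otimes\mathbb Q$ on linear sorts. Let $\chi:QV\to QE$ be induced by the quotient maps. The coreflexive pair
\[i_0=\langle1,0\rangle,\quad i_1=\langle1,\chi\rangle:\ QV\to Q(V\oplus E)\]
has equalizer $C$. We shall make $V\oplus E$ into a coordinate model for which both $i_0$ and $i_1$ are homomorphisms.

Let $f$ be a symbol with values in $\T^mM$. Let $h:\dom_f(QV)\to E_M$ be the additive map given by the top coefficient of $\T^m\chi\circ f$. Since $C$ is closed under $f$, the map $h$ vanishes on $\dom_f(C)$. The maps $\dom_f(i_0)$ and $\dom_f(i_1)$ are injective, and by Lemma \ref{exact}(2) their images meet exactly in the image of $\dom_f(C)$. So there is an additive map on the sum of these images that is $0$ on the first and $h$ on the second. As $E_M$ is divisible, it extends to a map $k:\dom_f(Q(V\oplus E))\to E_M$.

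Interpret $f$ in $V\oplus E$ by the top coefficient whose $V$-component is $\hat f$, applied after projecting to $V$, and whose $E$-component is $k$. Then $i_0$ and $i_1$ preserve the top coefficient of $f$ by construction. They preserve its faces by the boundary conditions. So they are homomorphisms.

By Proposition \ref{shear}, $B(i_j)\circ t^V=t^{V\oplus E}\circ A(i_j)$ for $j=0,1$. The right-hand sides agree on $A(C)$. So $t^V$ maps $A(C)$ into the equalizer of $B(i_0)$ and $B(i_1)$, which is $B(C)$.
\end{proof}

For a $\Z$-free model $C$, we can now define $t^C:A(C)\to B(C)$ by restriction from a chart.

\begin{proposition}\label{natural}
The map $t^C$ does not depend on the chart. It commutes with every homomorphism from $C$ to a $\Z$-free model or to a torsion-free coordinate model.
\end{proposition}
\begin{proof}
Let $j:C\to QV$ be a chart, and let $g:C\to QV'$ be a homomorphism to a torsion-free coordinate model. The graph $\langle j,g\rangle:C\to Q(V\oplus V')$ is split as a map of groups, because $j$ is. So Proposition \ref{invariance} applies to its image, and this says that $t$ commutes with $g$. For the remaining claims, take $g$ to be another chart, or a homomorphism followed by a chart.
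\end{proof}

\begin{lemma}\label{generic}
For each type $A$ there is a $\Z$-free model $C_A$ with a point $\xi$ of $A(C_A)$ that has the following property. For every model $N$ in $\Ab^Q$ and every point $a$ of $A(N)$, there is a unique homomorphism $C_A\to N$ that sends $\xi$ to $a$.
\end{lemma}
\begin{proof}
Let $A=\prod\T^{U_i}M_i$ and $I_M=\bigoplus_{M_i=M}U_i^*$. Put $C^0_M=I_M$ on geometric sorts and $C^0_M=QI_M$ on linear sorts. The inclusions of the $U_i^*$ give $\xi$. Given $C^n$, put $K^n_f=\dom_f(C^n)$, with $K_f^{-1}=0$.

For a linear sort, let $C^{n+1}_M=Q(I_M\oplus\bigoplus_fK_f^n)$, where $f$ ranges over the symbols with values in $M$. For a geometric sort, form $C^{n+1}_M$ by a pushout. For each symbol $f$ with values in $\T^mM$, attach $K^n_f\otimes W_m^*$ to $C^n_M$ along the subcoalgebra
\[K_f^n\otimes\partial_m+K_f^{n-1}\otimes W_m^*,\]
where $\partial_m\subseteq W_m^*$ is the sum of the faces. The attaching map is given by the boundary conditions on the first summand, and by the previous stage on the second.

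On geometric sorts, $C^{n+1}/C^n$ is a direct sum of groups $K^n_f/K^{n-1}_f$. By induction and Lemma \ref{exact}(4), all these groups are free, and so is $C^{n+1}/C^n$ on the linear sorts. Thus $C_A=\bigcup C^n$ is $\Z$-free. Since $\dom_f(C_A)=\bigcup K^n_f$, it is a model. The point $a$ determines a map on $C^0$. A map on $C^n$ has a unique extension to $C^{n+1}$ that commutes with each $f$ on $K^n_f$.
\end{proof}

\section{Covariant Formulas and Differential Categories}

The aim of this section is to interpret covariant formulas in the coalgebras of an arbitrary differential category. Let $\X$ be a differential category with finite biproducts, whose hom-monoids are groups, and suppose that $\X^\oc$ has coreflexive equalizers. The modality need not be monoidal.

By \cite{CLL}, $\X^\oc$ is a tangent category in which each $\T^U$ has a left adjoint that lifts the finite biproduct $-\otimes U^*$. Hence $\T^U(\oc B)=\oc(B\otimes U)$, naturally in $U$ and $B$. We write $\mathsf L$ for the left adjoint of $\T$. By the dual of Linton's theorem on coequalizers \cite{Linton}, $\X^\oc$ has finite products, so it is a Cartesian tangent category.

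We compare $\X^\oc$ with $\Ab^Q$ by means of measuring coalgebras. Call a map in $\Ab^Q$ a \textbf{weak isomorphism} if it induces a bijection on maps out of every $\Z$-free coalgebra.

\begin{proposition}\label{measure}
There are functors $H_Y:\X^\oc\to\Ab^Q$, contravariant in $Y\in\X^\oc$, with the following properties.
\begin{enumerate}
\item The points of $H_YN$ are the maps $Y\to N$.
\item $H_Y(\oc B)=Q\,\X(Y,B)$, and on maps between cofree coalgebras $H_Y$ gives the induced maps of the Weil spaces $W\mapsto\X^\oc(Y,\T^W\oc B)$.
\item For each type $A$ there is a natural weak isomorphism $H_Y(A(N))\to A(H_YN)$, compatible with projections and with the morphisms of $\mathcal W$.
\item There is a natural weak isomorphism $H_Y(\T N)\to H_{\mathsf LY}(N)$, compatible with (1) and (3).
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\X^\oc(Y,\T^W\oc B)=\X(Y,B)\otimes W$, naturally in $W$. So by Lemma \ref{faa}, (2) defines a functor on the cofree coalgebras. It commutes with products and with each $\T^U$. For general $N$, let $H_YN$ be the equalizer of $H_Y(\oc N)\rightrightarrows H_Y(\oc\oc N)$.

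Let $K$ be a $\Z$-free coalgebra of finite rank. The functor $F(B)=\Ab^Q(K,H_Y(\oc B))$ is defined on the coKleisli category. Its restriction to $\X$ is $\X(Y\otimes K,-)$, where $Y\otimes K$ is a finite biproduct of copies of $Y$. By an observation of Linton \cite{Linton}, such a functor comes from a coalgebra structure $\omega$ on $Y\otimes K$.

Explicitly, let $d$ be the coKleisli map from $Y\otimes K$ to $\oc(Y\otimes K)$ that is given by the identity of $\oc(Y\otimes K)$, and put $\omega=F(d)(1)$. Then $F(g)(y)=g\circ\oc y\circ\omega$ for every coKleisli map $g$, and the functoriality of $F$ gives the coalgebra laws. Taking equalizers, we obtain
\[\Ab^Q(K,H_YN)\cong\X^\oc(Y\otimes K,N),\]
naturally in $N$. The case $K=\Z$ gives (1).

It follows that $\Ab^Q(K,H_Y-)$ preserves limits. By Lemma \ref{exact}(5), the same is true for every $\Z$-free $K$. Now $A(N)$ is the equalizer of $A(\oc N)\rightrightarrows A(\oc\oc N)$, and $H_Y$ commutes with $A$ on cofree coalgebras. This gives (3). The same argument gives (4), since for cofree $N$ both sides correspond to the Weil space $W\mapsto\X^\oc(Y,\T\T^WN)$.
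\end{proof}

A \textbf{natural operation} $A\to B$ on the models in $\Ab^Q$ is a family of functions, from the points of $A(N)$ to the points of $B(N)$, that commutes with homomorphisms. We can now prove the first main result.

\begin{theorem}\label{thmA}
Let $\X$ be a differential category with negatives and finite biproducts, such that $\X^\oc$ has coreflexive equalizers. Every model $N$ of $\Sigma$ in $\X^\oc$ extends to a functor
\[\Cov(\Sigma)\to\X^\oc,\qquad t\mapsto t^N,\]
that preserves products and the tangent structure. The maps $t^N$ commute with homomorphisms. When all sorts of $N$ are cofree, $t^N$ is the value of $t$ in the coKleisli category.

Conversely, every natural operation on the models in $\Ab^Q$ is given by a unique covariant formula.
\end{theorem}
\begin{proof}
By Proposition \ref{measure}(3), a map from a $\Z$-free coalgebra to $\dom_f(H_YN)$ lifts uniquely to $H_Y(\dom_f N)$. It can then be composed with $H_Y(f)$. This gives meaning to a homomorphism $C\to H_YN$ out of a $\Z$-free model. The proof of Lemma \ref{generic} applies symbols only to maps out of the $\Z$-free coalgebras $K_f^n$. So every $a:Y\to A(N)$ is classified by a unique homomorphism $g_a:C_A\to H_YN$.

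For a covariant formula $t:A\to B$, the point $g_a(t^{C_A}(\xi))$ is a map $Y\to B(N)$. By the uniqueness of $g_a$, it is natural in $Y$ and in $N$. By the Yoneda lemma it equals $t^N\circ a$ for a unique map $t^N$, and $t^N$ commutes with homomorphisms. For any homomorphism $g:C\to H_YN$ out of a $\Z$-free model, and any point $b$ of $A(C)$, we have
\begin{equation}\label{key}
t^N\circ g(b)=g(t^C(b)).
\end{equation}
This follows from Proposition \ref{natural}, because $g_{g(b)}$ is the composite of $g$ with the homomorphism $C_A\to C$ that classifies $b$.

Taking $g=g_a$ and $b=t^{C_A}(\xi)$ in \eqref{key} shows that composition is preserved. Symbols, projections and the maps induced by $\mathcal W$ are preserved, since they commute with $g_a$.

To see that $\T$ is preserved, let $a:Y\to\T A(N)$, put $C=C_{\T A}$, and let $g_a:C\to H_YN$ classify $a$. Now $\T C$ is a $\Z$-free model, and $(\T t)^C=t^{\T C}$ up to the canonical flips, as this holds in a chart. By Proposition \ref{measure}(3) and (4), $\T g_a$ gives a homomorphism $\T C\to H_{\mathsf LY}N$. It sends $\xi$ to the transpose $\bar a:\mathsf LY\to A(N)$ of $a$. By \eqref{key}, the transpose of $(\T t)^N\circ a$ is $t^N\circ\bar a$. Hence $(\T t)^N=\T(t^N)$.

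If $N$ is cofree, then $H_YN$ is a coordinate model, and $H_Y$ preserves sums and derivatives. By Lemma \ref{transfer}, $H_YN$ is an additive quotient of a $\Z$-free coordinate model, to which $a$ lifts. So $g_a$ factors through this model. Proposition \ref{natural} then shows that $t^N\circ a$ is the value of the formula $t$ at $a$.

For the converse, let $\Phi:A\to B$ be a natural operation. The expressions in the coordinates of $A$, taken up to equality, form a coordinate model $F$ with a tautological point $x$. Every point of $A(V)$, for any coordinate model $V$, is the image of $x$ under the additive homomorphism $F\to V$ given by evaluation. So on coordinate models, $\Phi$ is given by the formula $t=\Phi(x)$. This formula is unique, and it is covariant because changes of coordinates are homomorphisms. Using a chart, we see that $\Phi$ and $t$ agree at the point $\xi$ of $A(C_A)$. By Lemma \ref{generic} they agree everywhere.
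\end{proof}

\begin{example}\leavevmode
\begin{enumerate}
\item Take the symmetric algebra modality on $\Ab^{op}$, whose coalgebras are the affine schemes. Suppose that $\mathrm{Spec}\,R$ carries a model of a signature with one geometric sort. Present $R$ as a quotient of a polynomial ring, and lift the structure maps arbitrarily to polynomial maps. This embeds the model in a cofree one. The theorem says that every covariant formula, evaluated on the lifts, descends to $R$ and is independent of all choices. No smoothness, finiteness or characteristic hypothesis is needed.
\item The theorem applies equally to the other examples of \cite{CLL} that have negatives, such as $C^\infty$-rings and cocommutative coalgebras in characteristic zero.
\item In all these categories, Example \ref{excov} turns a spray into a map $\T_2M\to\T^2M$. The Nijenhuis tensor of an endomorphism of $\T M$ is a map $\T_2M\to\T M$. These maps exist even when tangent vectors do not extend to vector fields, so that the usual coordinate-free definitions are unavailable.
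\end{enumerate}
\end{example}

\section{Covariant Formulas and Tangent Categories}

The aim of this section is to show that covariant formulas on points need only the tangent structure. Throughout, $A=M_1\times\dots\times M_q$ is a product of sorts, with variables $x_1,\dots,x_q$. We shall build an explicit model $G$ out of formal groups, and then realize each element of $G$ by a term.

A \textbf{formal manifold} is a Weil space $G=\coprod_x\widehat{V_x}$ with each $V_x$ free abelian. Put $\Dist(G)=\bigoplus_x\Sym(V_x)$. By Lemma \ref{faa}, there is a map $\gamma:G\to\ul{\Dist(G)}$ that identifies maps $G\to\ul{V}$ with additive maps $\Dist(G)\to V$.

\begin{lemma}\label{manifold}
Let $G$ be a model in Weil spaces whose geometric sorts are formal manifolds, and whose linear sorts are linear spaces on free groups. Then $\Dist(G)$ is a $\Z$-free model in $\Ab^Q$ whose Weil spaces of points are $G$. Every homomorphism from $G$ to a coordinate model comes from a homomorphism out of $\Dist(G)$.
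\end{lemma}
\begin{proof}
Call a map $\chi$ of linear Weil spaces \emph{locally affine} if it is a constant plus an additive map $\chi'_z$ on the disc at each point $z$. Its zero set is the union of the discs $z+\widehat{\ker\chi'_z}$ with $\chi(z)=0$. For torsion-free groups, its zero set in $\Ab^Q$ is $\bigoplus_{\chi(z)=0}\Sym(\ker\chi'_z)$, by Lemma \ref{exact}(1) and (2).

A formal manifold embeds in the linear space on $V=\bigoplus_x(\Z x\oplus V_x)$ as $\coprod(x+\widehat{V_x})$. It is then the zero set of a locally affine map $\ul V\to\ul{V\oplus\Z}$: project away from $V_x$ at each $x$, and use the constant $(0,1)$ at all other points. Products and the functors $\T^U$ preserve zero sets and locally affine maps. So $\Dist$ commutes with types. By Lemma \ref{faa}, maps from a formal manifold to a linear space are the same as coalgebra maps. By taking zero sets, the same is true of maps between formal manifolds.
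\end{proof}

Let $\g$ be a Lie ring that is free as an abelian group, with enveloping ring $\Env\g$. Let $\exp\g(W)$ be the group of group-like elements of $\Env\g\otimes W$ that are congruent to $1$ modulo $\mathfrak m_W$. The Poincar\'e--Birkhoff--Witt basis gives an isomorphism of coalgebras $\Env\g\cong\Sym\,\g$. So $\exp\g$ is a formal manifold, and $\Dist(\exp\g)=\Env\g$.

For any fixed order on the monomials of $W$, each element of $\exp\g(W)$ is uniquely a product
\begin{equation}\label{factor}
\prod_{\mu\ne1}(1+\mu y_\mu),\qquad y_\mu\in\g.
\end{equation}
Indeed, if two group-like elements have the same coefficients at the proper divisors of $\mu$, then their coefficients at $\mu$ differ by a primitive element. The primitive elements of $\Env\g$ form $\g$.

We call a formal manifold \textbf{framed} if it is given as $\coprod_x\exp\g_x$. Linear spaces on free groups are framed by abelian Lie rings, and products of framed manifolds are framed. By \eqref{factor}, $\T^U\exp\g$ is framed too. Its points are the $u\in\exp\g(U)$, its Lie ring at $u$ is $\g\otimes U$, and the framing is $k\mapsto ku$. So every type takes framed manifolds to framed manifolds.

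There is a second useful decomposition. If $\mathfrak m_U$ has rank $r$, then \eqref{factor} gives an isomorphism
\[\exp\g\times\ul{\g^r}\cong\T^U\exp\g,\qquad(g,z)\mapsto g\,e(z),\qquad e(z)=\prod_{\mu\neq1}(1+\mu z_\mu).\]
Here $z_\mu\in\g\otimes W$, and $\mu$ ranges over the monomials of $U$. Given a boundary $\rho$, write each $\rho(\mu)$ as an ordered sum of monomials of $W_m$ other than $\e_1\cdots\e_m$, and put
\[e_\rho(z)=\prod_{\mu\ne1}\ \prod_{\nu\in\rho(\mu)}(1+\nu z_\mu).\]
On the face $\e_i=0$, the surviving $\nu\in\rho(\mu)$ annihilate each other. So the $i$-th face of $e_\rho(z)$ is $\rho_i(e(z))$.

We now define framed manifolds $G^0\subseteq G^1\subseteq\cdots$ for each sort. For a linear sort, $G^0_M=\ul{E^0_M}$, where $E^0_M$ is free on the variables $x_i$ of sort $M$. For a geometric sort, $G^0_M$ has these variables as its points, with zero Lie rings. Given $G^n$, we define $G^{n+1}$ as follows.
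\begin{itemize}
\item For a linear sort, $G^{n+1}_M=\ul{E_M^{n+1}}$, where $E^{n+1}_M=E^0_M\oplus\bigoplus_f\Dist(\dom_fG^n)$. The sum is over the symbols with values in $M$.
\item For a geometric sort, the points of $G_M^{n+1}$ are the variables of sort $M$ and the pairs $(f,y)$. Here $f$ is a function symbol with values in $M$, and $y$ is a point of $\dom_fG^n$. The Lie ring at a point $x$ is the direct product
\[\g_x^{n+1}=\bb_x^{n+1}\times\mathsf{Lie}(R^{n+1}_x),\qquad R^{n+1}_x=\bigoplus_s\Dist\big(\ul{(\g^n_x)^r}\times P(G^n)\big).\]
The ring $\bb^{n+1}_x$ is zero if $x$ is a variable, and is the Lie ring of $\dom_fG^n$ at $y$ if $x=(f,y)$. The sum is over the field symbols $s:\T^UM\times P\to\T^mM$, and $\mathsf{Lie}$ denotes the free Lie ring. If $x$ is not yet a point of $G^n_M$, we put $R_x^{n+1}=0$.
\end{itemize}

Free Lie rings on free groups are free as groups \cite{Reut}. So by induction, all the inclusions of Lie rings have free cokernels, and $G=\bigcup G^n$ is framed. Choose ordered bases of the Lie rings that extend one another from stage to stage. The Poincar\'e--Birkhoff--Witt monomials then give increasing bases of the groups $R^n_x$. We call these basis elements \textbf{atoms}, and the least such $n$ the \textbf{level} of an atom. An atom of level $l$ is the top coefficient of $\gamma(z,p)$ for some cube $(z,p)$ of stage $l-1$. We fix one such cube for each atom.

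We make $G$ into a model. A function symbol with values in a linear sort acts by $\gamma$. A function symbol with values in a geometric sort acts, near $y$, by the inclusion $\exp\bb_{(f,y)}\subseteq\exp\g_{(f,y)}$. A field symbol acts by
\[s(g\,e(z),p)=g\,e_\rho(z)\,\big(1+\e_1\cdots\e_m\,\gamma(z,p)\big),\]
which has the required faces.

\begin{proposition}\label{Psi}
For every smooth model $V$ and every point $a$ of $A(V)$, there is a unique homomorphism $\Psi:G\to V$ with $\Psi(x_i)=a_i$.
\end{proposition}
\begin{proof}
We identify $\Psi$ on $\exp\g_x$ with an additive map on $\Env\g_x$. Suppose $\Psi$ is defined on $G^n$. The point $a$ and the function symbols determine it on the linear sorts of $G^{n+1}$ and on each $\Env\bb_x^{n+1}$. Comparing top coefficients, we see that $\Psi$ commutes with a field symbol $s$ exactly when
\begin{equation}\label{rec}
\Psi\big(g\,\gamma(z,p)\big)=\hat s\big(\Psi(g\,e(z)),\Psi(p)\big)-\Psi\big(g\,e_\rho(z)\big)_{\mathrm{top}}.
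\end{equation}
We impose this for $g$ in $\exp\g_x^{n+1}$ and for $(z,p)$ of stage $n$. Both sides are maps from a formal manifold to a linear space. So, taken over all $s$, they amount to additive maps on $\Env\g^{n+1}_x\otimes R^{n+1}_x$.

The ring $\Env\g_x^{n+1}$ has a basis of words $w=\beta b_1\cdots b_k$, where $\beta$ is a basis monomial of $\Env\bb^{n+1}_x$ and the $b_i$ are atoms. Let $b$ be an atom of level $l$. At $w\otimes b$, the left side of \eqref{rec} is $\Psi(wb)$.

To compute the right side, let $g$ be the cube $\prod(1+\eta_iy_i)$ that spells out $w=y_1y_2\cdots$, and let $(z,p)$ be the cube chosen for $b$. The result involves only $\Psi$ on $G^n$ and values $\Psi(w'w'')$, where $w'$ is a subword of $w$ and $w''\in\Env\g_x^{l-1}$. Such a product $w'w''$ is a combination of basis words in which $b$ has been removed and only atoms of lower level have been added.

Order the basis words by the multisets of the levels of their atoms. This order is well founded, so \eqref{rec} defines $\Psi$ uniquely on $G^{n+1}$. By uniqueness, it extends the map already defined on $G^n$.
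\end{proof}

\begin{proposition}\label{terms}
For every $u\in G_M(W)$ there is a term $\tau_u:A\to\T^WM$ such that $\tau_u(a)=\Psi(u)$ for every smooth model $V$ and every point $a$ of $A(V)$.
\end{proposition}
\begin{proof}
See the Appendix.
\end{proof}

Putting these together, we obtain the second main result.

\begin{theorem}\label{thmB}
Let $\Sigma$ be a signature, $A$ a product of sorts, and $B$ any type. A formula $A\to B$ is covariant if and only if it is the value of a term of $\Free(\Sigma)$. Thus every such covariant formula can be computed in every Cartesian tangent category with negatives.
\end{theorem}
\begin{proof}
Terms are covariant. Conversely, let $t$ be covariant. By Lemma \ref{manifold}, $t$ acts on $G$, so $u=t^G(x_1,\dots,x_q)$ is a point of $B(G)$. For every smooth $V$ and every $a$, Proposition \ref{natural} gives $t^V(a)=\Psi(u)$. By Proposition \ref{terms}, applied to each component of $u$, this is $\tau_u(a)$ for a term $\tau_u$ that does not depend on $V$ or $a$.
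\end{proof}

\begin{example}\leavevmode
\begin{enumerate}
\item If $\Sigma$ consists of vector fields, then $G$ has one point, and its Lie ring is free on these fields. So the covariant formulas $M\to\T M$ are exactly the Lie polynomials with integer coefficients. This is an integral form of Markl's theorem \cite{Markl} for formulas without traces.
\item Let $t:\T_kM\to B$ be covariant. Adjoin $k$ vector fields to $\Sigma$, and use them as the arguments of $t$. The result is a covariant formula on points, which determines $t$. So \emph{every} covariant tensor formula has a coordinate-free expression on vector fields, as the curvature, the exterior derivative and the Nijenhuis tensor classically do.
\end{enumerate}
\end{example}

We finish by showing that both hypotheses of Theorem \ref{thmB} are needed.

\begin{proposition}\label{sharp}\leavevmode
\begin{enumerate}
\item In the signature with one geometric sort and no symbols, there is a covariant formula $\T M\to\T^4M$ that is not the value of a term.
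\item In the signature with one vector field and one spray, there is a covariant formula $M\to\T^2M$ that contains no minus sign and is not the value of any term of tangent categories without negatives.
\end{enumerate}
\end{proposition}
\begin{proof}
Terms commute with homomorphisms. So in each case it suffices to find a submodel of a coordinate model, in Weil spaces, that the formula does not preserve.

(1) Let $\kappa=\e_1\e_2+\e_3\e_4+\e_1\e_3-\e_2\e_4$. Since $\kappa^2=0$, the formula $x+\e v\mapsto x+\kappa v$ is covariant. Let $J(W)\subseteq\Z\otimes\mathfrak m_W$ consist of the elements in which any two monomials that occur have product zero. This condition is preserved by the morphisms of $\mathcal W$.

An element $b+\sum\alpha_ic_i$ satisfies the condition if and only if each $b+\alpha_ic_i$ does. An element $b+\e_1c+\e_1\e_2d$ satisfies it if and only if $b+\alpha_1c+\alpha_2d$ does. Signs play no role. So $J$ is a Weil subspace of $\ul\Z$ with negatives. It contains $\e$ but not $\kappa$.

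(2) Consider the formula
\[x\mapsto x+4\e_1\hat X(x)+\e_2\hat X(x)+\e_1\e_2\,\hat S(x,2\hat X(x)).\]
It is covariant by the transformation rule in Example \ref{excov}, because $\varphi''[4v,v]=\varphi''[2v,2v]$. Take the coordinate model on $\Z^2$ with $\hat X=(1,0)$ and $\hat S(x,v)=(0,h(v))$. Here $h$ is the constant $1$ on the disc at $(2,0)$, and the constant $0$ on every other disc.

Let $J(W)$ consist of the pairs $(p,q)\in\mathfrak m_W^2$ such that each monomial occurring in $q$ is a product of two monomials whose coefficients in $p$ are at least $2$. All coefficients are natural numbers, so $J$ is a subfunctor. It satisfies the fibre power axiom, because a monomial lies on the same axis as its factors. It satisfies the second axiom, because the factors occur in $p$, and so come from $W\otimes\D_2$ whenever $p$ does.

Clearly $J$ is closed under $X$. The spray substitutes $\e_1+\e_2$ for $\e$. It adds $\e_1\e_2$ to $q$ only when $\e_1$ and $\e_2$ both have coefficient $2$ in $p$. So $J$ is a submodel. But the formula sends $0$ to $(4\e_1+\e_2,\ \e_1\e_2)$, which is not in $J(W_2)$.
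\end{proof}

\section{Conclusion}

In the presence of negatives, the passage from the coKleisli category of a differential category to its coEilenberg-Moore category loses no coordinate-independent formula. For differential operators, the further passage to an arbitrary tangent category loses none either. So the existence of a construction in these settings can be settled by a calculation in $\mathbb R^n$. Proposition \ref{sharp}(1) shows that for operations on individual tangent vectors, coalgebras are strictly more expressive than tangent categories.

Several questions remain. The examples from combinatorics and computer science have no negatives, and there Theorem \ref{thmB} fails. Does Theorem \ref{thmA} survive for formulas with natural number coefficients? Can traces be included when the tangent bundles are dualizable? Finally, our signatures impose only boundary and multilinearity conditions. It would be interesting to know for which further equations, such as flatness or associativity, the two theorems continue to hold.

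\appendix
\section{Proof of Proposition \ref{terms}}

Let $X_M(W)$ be the set of terms $A\to\T^WM$. Then $X$ is a model in Weil spaces with negatives, and evaluation at a point $a$ of a smooth model $V$ is a homomorphism $X\to V$. We say that a term \textbf{realizes} an element $u$ of $G$ if its value is $\Psi(u)$ for all $V$ and $a$.

The partial operations of Lemma \ref{vert} can be applied only to terms whose faces are \emph{equal in $X$}. Agreement in coordinates is not enough. The following notion keeps track of the necessary equalities.

\begin{definition}
A \textbf{word system} at a point $x$ of $G^n$ assigns to each finite sequence $y_1,\dots,y_k$ in $\g^n_x$ a cube $c(y_1\cdots y_k)\in X(W_k)$, such that:
\begin{itemize}
\item its $i$-th face is $c$ of the sequence with $y_i$ omitted;
\item it realizes $(1+\e_1y_1)\cdots(1+\e_ky_k)$.
\end{itemize}
Word systems at the points of $P(G^n)$, for a type $P$, are defined in the same way.
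\end{definition}

Consider a formal product $\pi=\prod_j(1+\nu_jy_j)$, where each $\nu_j$ is zero or a monomial in $\mathfrak m_W$. Write $c\langle\pi\rangle\in X(W)$ for the image of $c(y_1\cdots y_k)$ under $\e_j\mapsto\nu_j$. It realizes the product $\pi$. By \eqref{factor}, it therefore suffices to construct word systems at all points of every $G^n$. The face condition gives three rules.
\begin{description}
\item[(R1)] A factor with $\nu_j=0$ may be omitted.
\item[(R2)] Consecutive factors whose monomials annihilate each other pairwise may be permuted.
\item[(R3)] A morphism $\rho$ of $\mathcal W$ acts on $c\langle\pi\rangle$ by replacing each factor with $\prod_{\nu\in\rho(\nu_j)}(1+\nu y_j)$.
\end{description}
Rule (R1) is immediate. In (R2) and (R3), both sides are images of elements of $X(\D_{k_1}\otimes\dots\otimes\D_{k_l})$, with one tensor factor for each block. By the fibre power axiom, such an element is determined by its restrictions to the products of axes. On these restrictions at most one letter from each block survives, and the two sides agree.

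Word systems pass to types. For products we take tuples. At a point $u$ of $\T^UG^n_M$, fix a factorization \eqref{factor} of $u$. For letters $y_i=\sum_\mu y_{i\mu}\otimes\mu$, put
\[c(y_1\cdots y_k)=c\Big\langle\prod_i\prod_\mu(1+\e_i\mu\,y_{i\mu})\cdot u\Big\rangle.\]
The face condition follows from (R1).

We now argue by induction on $n$. At the variables of geometric sort in $G^0$, we use the constant cubes on the projections $A\to M_i$.

\medskip\noindent$\bullet$ \textbf{Linear sorts.} An element $v\in E^{n+1}_M$ is an integer combination of variables and of top coefficients of cubes $f\big(\prod(1+\e_iy_i)\big)$, where the argument lies in $\dom_fG^n$. Since $X_M$ is a linear Weil space, we can form the same combination of projections and of top coefficients of the terms $f(c(y_1\cdots y_k))$. This gives a term $\tau_v$ that realizes $v$. At the point $v$, put $c(v_1\cdots v_k)=\tau_v+\sum\e_i\tau_{v_i}$. The same construction works for $E^0_M$.

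\medskip\noindent$\bullet$ \textbf{Geometric sorts.} Let $x$ be a point of $G^{n+1}_M$. A \emph{letter} is a formal expression built from elements of $\bb_x^{n+1}$ and from atoms, using sums, negatives and brackets. It is \emph{simple} if it involves no operation. For each $l\le n+1$, every element of $\g^l_x$ is represented by a letter whose atoms have level at most $l$, and we fix such representatives. It is then enough to define $c$ on words in letters.

We order words first by the multiset of the levels of all occurrences of atoms, then by the number of operations, and then by length. This order is well founded, and deleting a letter makes a word smaller. We define $c(w)$ by recursion, and verify the two conditions at the same time. There are three cases.

\medskip\noindent\emph{Case 1: all letters of $w$ are simple and lie in $\bb^{n+1}_x$.} If $x=(f,y)$, apply $f$ to the cube that the word system at the point $y$ of $\dom_fG^n$ assigns to $w$. If $x$ is a variable, take the constant cube. Both conditions hold.

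\medskip\noindent\emph{Case 2: some letter is not simple.} Write $w=uyv$, where $y$ is the first such letter. We regard cubes as vectors in the direction belonging to $y$, and put
\begin{align*}
c(u\,(y'+y'')\,v)&=c(uy'v)+c(uy''v),\\
c(u\,(-y')\,v)&=-c(uy'v),\\
c(u\,[y',y'']\,v)&=c(uy'y''v)\ominus c(uy''y'v).
\end{align*}
In the last line, we regard both cubes as squares in the directions belonging to $y'$ and $y''$, flipping the second so that these directions match. Their faces are $c(uy'v)$ and $c(uy''v)$, so $\ominus$ is defined. All words on the right are smaller than $w$.

In each line the base is $c(uv)$, which is the required face in the direction of $y$. If another letter is deleted, then $y$ is still the first letter that is not simple. So the remaining face conditions follow from the naturality of the operations. The new cube realizes the required element because $\Psi$ is additive on $\Env\g_x$.

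\medskip\noindent\emph{Case 3: all letters are simple and one is an atom.} Write $w=ubv$, where $b$ is the last atom. Let $b$ have level $l$, and belong to the field symbol $s$. Let $(z,p)$ be the cube chosen for $b$, in variables $\theta_1,\dots,\theta_k$, and write $z_\mu=\sum_I\theta_Iz_{\mu I}$ with $z_{\mu I}\in\g_x^{l-1}$. By the induction on $n$, there is a term $\tilde p$ that realizes $p$.

Let $g$ be the formal product $\prod(1+\eta_iy_i)$ over the letters of $uv$. Expand $e(z)$ and $e_\rho(z)$ as the formal products
\[e(z)=\prod_\mu\prod_I(1+\mu\theta_Iz_{\mu I}),\qquad e_\rho(z)=\prod_\mu\prod_{\nu\in\rho(\mu)}\prod_I(1+\nu\theta_Iz_{\mu I}).\]
Any word that consists of $uv$ followed by letters $z_{\mu I}$ is smaller than $w$, because $b$ has been replaced by atoms of lower level. So the two $m$-cubes
\[q=s\big(c\langle g\,e(z)\rangle,\tilde p\big),\qquad q'=c\langle g\,e_\rho(z)\rangle\]
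are defined, and rules (R1)--(R3) apply to them.

The $i$-th face of $q$ is $\rho_i(c\langle g\,e(z)\rangle)$, which (R3) expands. For fixed $\mu$, the monomials $\nu\theta_I$ with $\nu\in\rho_i(\mu)$ annihilate each other pairwise. So by (R1) and (R2), this face equals the $i$-th face of $q'$. Hence $q\ominus q'$ is defined. By (R1) its base is $c(uv)$, which is independent of the $\theta_j$. We may therefore put
\[c(ubv)=\mathrm{top}(q\ominus q'),\]
with the new direction placed in the position of $b$.

The face in this direction is $c(uv)$. If another letter is deleted, then $b$ is still the last atom, so the remaining face conditions follow by naturality. By \eqref{rec}, the value of $q\ominus q'$ is $\Psi(g)+\e\,\Psi(g\,\gamma(z,p))$. So $c(ubv)$ has the value $\Psi(g(1+\e b))$. Finally, the letters of $v$ lie in $\bb_x$, so they commute with $b$ in $\g_x$. Thus $g(1+\e b)$ is the product that $w$ spells out.

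\medskip
This constructs word systems on $G^{n+1}$, and completes the proof. \qed

\end{document}
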